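\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\lra{\longrightarrow}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cZ{\mathcal Z}
\def\fM{\overline{\mathfrak M}}
\def\bs{\mathbf s}
\def\ev{\textnormal{ev}}
\def\GW{\textnormal{GW}}
\def\PD{\textnormal{PD}}
\def\vir{\textnormal{vir}}

\begin{document}

\title{On a Short Proof of the\\ Refined Symplectic Sum Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the refined invariance property for Gromov-Witten invariants of symplectic sums, proposed by Ionel-Parker and established by Tehrani-Zinger. The rim tori covers, the lifted evaluation maps, and the gluing of degrees all come from one exact sequence. Like Tehrani-Zinger, we take the analysis behind the unrefined formula as given. We also give a short proof of their vanishing theorem after making two corrections to its statement, and show by examples that both corrections are needed.
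\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\label{intro_sec}

A symplectic sum $X\#_VY$ degenerates to the union $X\cup_VY$, and the formulas of \cite{LR,Li2} use this degeneration to compute its Gromov-Witten invariants. Distinct curve classes of the sum can become equal in the union, so these formulas determine only certain sums of the invariants. Ionel and Parker \cite{IPrel,IPsum} proposed to separate the summands by lifting the relative evaluation maps to covering spaces. Tehrani and Zinger \cite{FZ1,FZ2} carried out this proposal, obtained the Refined Invariance Property stated below, and deduced a vanishing theorem from it. Our proof of this property rests on one observation. Over a disjoint union of balls in~$V$, the neck of the sum has no second homology. The degree of a curve can therefore be found without knowing what the curve does in that part of the neck.

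\subsection{Relative GW-invariants and rim tori}
\label{rel_subs}

Unless indicated otherwise, homology has integer coefficients and cohomology has rational coefficients. Let $X$ be a compact symplectic manifold, $V\subset X$ be a compact symplectic divisor with components $V_1,\ldots,V_N$, and $X^*=X-V$. By the Thom isomorphism, the homology sequence of $(X,X^*)$ reads
\begin{equation}\label{thom_e}
H_3(X)\xrightarrow{\cap V}H_1(V)\xrightarrow{\tau_X}H_2(X^*)\lra H_2(X)
\xrightarrow{\cap V}H_0(V)\lra H_1(X^*).
\end{equation}
The last map takes a point of $V$ to its \textsf{meridian}, the boundary of a normal disk. The map $\tau_X$ takes a loop~$\gamma$ to the \textsf{rim torus} $(\text{meridian})\times\gamma$. Let $\cR_X^V$ be the image of~$\tau_X$.

A \textsf{contact vector} for $A_X\in H_2(X)$ is a tuple $\bs=(s_1,\ldots,s_\ell)$ of positive integers, with each $s_i$ assigned to a component $V_{r(i)}$, such that the entries assigned to $V_r$ add up to $A_X\cdot V_r$. A relative stable map of type $(A_X,\bs)$ has $\ell$ contact points, which define an evaluation map $\ev_X$ to
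$$V_{\bs}=V_{r(1)}\times\ldots\times V_{r(\ell)}.$$
The \textsf{rim tori cover} $\wh V_{X;\bs}\lra V_{\bs}$ is the principal $\cR_X^V$-covering with monodromy
\begin{equation}\label{mono_e}
H_1(V_{\bs})\lra\cR_X^V,\qquad
(\gamma_1,\ldots,\gamma_\ell)\longmapsto\sum_{i=1}^{\ell}s_i\,\tau_X(\gamma_i).
\end{equation}
It need not be connected.

\subsection{The refined sum formula}
\label{sum_subs}

Suppose $V$ is also a symplectic divisor in a compact symplectic manifold~$Y$ and $\Phi$ is a trivialization of $\cN_XV\otimes\cN_YV$. The construction of \cite{Gf,MW} gives a family $\cZ$ over a disk, with central fiber $X\cup_VY$ and smooth fiber $Z=X\#_VY$. Let $q\colon Z\lra X\cup_VY$ be the collapsing map and $\cR_{X,Y}^V$ be the kernel of $q_*$ on~$H_2(Z)$. If $A_X\in H_2(X)$ and $A_Y\in H_2(Y)$ have the same intersection number with each~$V_r$, put
$$A_X\#_VA_Y=q_*^{-1}(A_X+A_Y)\subset H_2(Z).$$
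An insertion $\kappa$ is \textsf{$\Phi$-admissible} if it is built from cohomology classes of~$\cZ$ and from intrinsic classes on the moduli spaces, such as the $\psi$- and $\lambda$-classes.

The topological type of a connected marked curve in $X\cup_VY$ is a bipartite graph~$\Gamma$. Its vertices carry genera, degrees, and marked points, and its $\ell$ ordered edges carry a contact vector~$\bs$. It determines a product
$$\fM_\Gamma=\fM_\Gamma^V(X)\times\fM_\Gamma^V(Y)$$
of moduli spaces of relative stable maps with possibly disconnected domains. We give it the product virtual class.

Suppose we have lifts $\wt\ev_X$ and $\wt\ev_Y$ of the evaluation maps to the rim tori covers and a locally constant map
\begin{equation}\label{G_e}
G\colon \wh V_{X;\bs}\times_{V_{\bs}}\wh V_{Y;\bs}\lra A_X\#_VA_Y.
\end{equation}
Each $G^{-1}(A)$ is then a properly embedded oriented submanifold of $\wh V_{X;\bs}\times\wh V_{Y;\bs}$. Intersection with it defines a cohomology class $\PD^A_{\bs}\Delta$ on this product. The corresponding \textsf{IP-count} is
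\begin{equation}\label{IP_e}
\wt\GW^{X\cup_VY}_{g,(A_X,A_Y);\bs}\big(\kappa;\PD^A_{\bs}\Delta\big)
=\frac{s_1\cdots s_\ell}{\ell!}\sum_\Gamma
\big\langle\kappa\cup(\wt\ev_X\times\wt\ev_Y)^*\PD^A_{\bs}\Delta,[\fM_\Gamma]^{\vir}\big\rangle,
\end{equation}
where $\Gamma$ runs over the types with genus~$g$, degrees $(A_X,A_Y)$, and contact vector~$\bs$.

\begin{thm*}[Refined Invariance Property, {\cite[Section~1.2]{FZ2}}]
For all $X$, $Y$, $V$, and $\Phi$ as above, there are canonical lifts $\wt\ev_X,\wt\ev_Y$ and maps~\eqref{G_e} such that
\begin{equation}\label{main_e}
\GW^{X\#_VY}_{g,A}(\kappa)=
\sum_{\substack{(A_X,A_Y)\\ A\in A_X\#_VA_Y}}\ \sum_{\bs}\
\wt\GW^{X\cup_VY}_{g,(A_X,A_Y);\bs}\big(\kappa;\PD^A_{\bs}\Delta\big)
\end{equation}
for every genus $g$, class $A\in H_2(X\#_VY)$, and $\Phi$-admissible insertion~$\kappa$.
\end{thm*}

The summands in~\eqref{main_e} agree with those of~\cite{FZ2} term by term; see Remark~\ref{compare_rmk}.

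The closest earlier construction is that of \cite[Section~2]{IPann} and \cite[Section~5]{IPrel}. There the points of the cover are homology classes of the complement of~$V$ relative to the normal circle bundle, which is retopologized as the disjoint union of its fibers. The use of relative classes, and of their sum as the map~$G$, is due to Ionel and Parker. Their description gives the cover as a set; as noted in~\cite{FZ1}, it does not specify the topology. Tehrani and Zinger instead start from the abstract cover with monodromy~\eqref{mono_e}. They show that lifts exist and can be normalized consistently \cite[Lemma~6.3, Theorem~6.5]{FZ1} and compute $\cR_{X,Y}^V$ \cite[Corollary~4.4]{FZ1}. They then define $G$ through coset representatives and reference maps and check that it gives the glued degree \cite[Sections~3.1,~4.1]{FZ2}. The gluing formula sketched in \cite[Section~6]{Pa} allows general covers, but takes compatible lifts as a hypothesis.

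We take homology relative to the part of the neck over an \emph{open} set $U\subset V$ with contractible components. A single group then serves for all nearby contact points, even colliding ones, and for all nearby stable maps, even those with several levels. It gives a local trivialization of the cover in which both the lifted evaluation map and $G$ are constant. None of the above steps of \cite{FZ1,FZ2} is needed.

\subsection{A vanishing application}
\label{van_subs}

Let $\wt V_r\lra V_r$ be the principal $\cR_X^V$-covering with monodromy $\tau_X|_{H_1(V_r)}$. A relative stable map without contact points has a degree in $H_2(X^*)$, even if its target is an expansion of~$X$; see Section~\ref{deg_subs}. We call $B\in H_2(X^*)$ \textsf{stably effective} if, for every tame almost complex structure on $(X,V)$ allowed in the relative theory, $B$ is the degree of such a map.

\begin{thm}\label{van_thm}
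Suppose $\cR_{X,Y}^V$ is infinite and $H_*(\wt V_r;\Q)$ is finite-dimensional for every~$r$. Then $\PD^A_{\bs}\Delta=0$ whenever $\ell>0$. Consequently, if $A\in H_2(X\#_VY)$ is not the image of a stably effective class of $(X,V)$ or of $(Y,V)$, then $\GW^{X\#_VY}_{g,A}(\kappa)=0$ for all~$g$ and all $\Phi$-admissible~$\kappa$.
\end{thm}

This differs from \cite[Theorem~1.1]{FZ2} in two ways.
\begin{enumerate}[label=(\arabic*),leftmargin=*,topsep=0pt]
\item The finiteness hypothesis in \cite{FZ2} is that each $\tau_X(H_1(V_r))$ has finite index in~$\cR_X^V$ and that the cover $\wh V_X\lra V_1\times\ldots\times V_N$ with monodromy~$\tau_X$ has finite-dimensional rational homology. This is the same as our hypothesis if $V$ is connected.
\item Effective classes are defined in \cite{FZ2} using only maps into $X-V$ itself.
\end{enumerate}
We do not prove the statement as printed in~\cite{FZ2}, because it is false. Examples~\ref{disc_eg} and~\ref{eff_eg} show that neither change can be dropped. Theorem~\ref{van_thm} still covers the case $X=Y=\P^1\times F$ and $V=\{0,\infty\}\times F$ behind \cite[Corollary~1.2]{FZ2}, where each $\wt V_r$ is the maximal abelian cover of~$F$.

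The idea of iterating a deck transformation on a finite-dimensional vector space comes from \cite[Section~4.3]{FZ2}, where it is combined with a K\"unneth decomposition and Gromov compactness. We apply it directly to intersection numbers of compact cycles. It then becomes the classical fact that equivariant intersection pairings vanish on torsion; see \cite{Mi} for this view of infinite cyclic covers.

\subsection{Outline of the paper}

Section~\ref{review_sec} states what we use from the unrefined theory. As in \cite[Section~1.6]{FZ2}, the analytic proof of the unrefined formula is presupposed; see \cite{FZ0} for a discussion of the analysis. No result of \cite{FZ1,FZ2} enters the proofs. The Refined Invariance Property is proved in Section~\ref{main_sec}. Section~\ref{van_sec} contains the proof of Theorem~\ref{van_thm} and the two examples.

\section{Review of the unrefined theory}
\label{review_sec}

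We recall stable maps to expanded targets and their convergence in Section~\ref{maps_subs} and the standard sum formula in Section~\ref{std_subs}. This material is from \cite{LR,Li1,Li2} and does not involve rim tori.

\subsection{Stable maps to expanded targets}
\label{maps_subs}

Let $N_X$ and $N_Y$ be open tubular neighborhoods of~$V$ and $S\lra V$ be the circle bundle of~$\cN_XV$. The trivialization $\Phi$ identifies both $N_X-V$ and $N_Y-V$ with the \textsf{neck} $C=S\times\R$, and
$$Z=X^*\cup_CY^*.$$
The meridians of $V$ in $X$ and in $Y$ are the same circles in~$C$ with opposite orientations.

An \textsf{expanded target} for $(X,V)$ or for $X\cup_VY$ is a chain
$$T=X\cup P_1\cup\ldots\cup P_m \qquad\text{or}\qquad T=X\cup P_1\cup\ldots\cup P_m\cup Y,$$
where the $P_i$ are copies of $\P(\cN_XV\oplus\C)$ joined along their zero and infinity sections. The union of $N_X$, the $P_i$, and (in the second case) $N_Y$ projects to~$V$, so we can speak of the part of~$T$ over a subset of~$V$. Deleting the $m+1$ copies of~$V$ leaves a space~$T^*$, whose pieces are $X^*$, copies of~$C$, and possibly~$Y^*$. Compressing the $\R$-directions and placing the pieces in order gives an embedding
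$$j_T\colon T^*\lra M,\qquad\text{where}\quad M=X^*\ \text{or}\ M=Z,\ \text{respectively}.$$
It is unique up to an isotopy preserving the projections to~$V$. The same applies to $(Y,V)$. For a smooth fiber $T=\cZ_\lambda$ with $\lambda$ real and positive, let $T^*=T$ and let $j_T$ be its identification with~$Z$.

A stable map $u\colon\Sigma\lra T$ meets the copies of~$V$ in a finite set $Q_u\subset\Sigma$. Each point of~$Q_u$ is either a contact marked point, or a node whose branches lie on opposite sides of a copy of~$V$ and have equal contact orders. Maps that differ by the $\C^*$-actions on the~$P_i$ are identified. The degree $A_X$ of a relative map is that of its composition with the projection $T\lra X$.

The moduli spaces are metrizable, and we use the following part of the definition of Gromov convergence.
\begin{enumerate}[label=(G),leftmargin=*,topsep=0pt]
\item Suppose $u_n\lra u$. Let $\Sigma'\subset\Sigma$ be the complement of small open disks around~$Q_u$ (one on each branch), whose closures are mapped over an open set $U\subset V$. Pass to a subsequence and choose the representatives and the embeddings suitably. Then the domain of $u_n$ contains a subsurface $\Sigma_n'$, identified with $\Sigma'$ up to collapsing circles to ordinary nodes, on which $j_{T_n}\circ u_n$ converges uniformly to $j_T\circ u$. The rest of the domain is mapped over~$U$.
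\end{enumerate}
For maps to the fibers of~$\cZ$, we apply (G) only along the ray $\lambda\ge0$. The parameters smoothing the singular loci of~$T$ have product~$\lambda$. Rotating the $P_i$ thus makes all of them real and nonnegative, so that the levels are joined without a twist; the rotations converge along a subsequence.

\subsection{The standard sum formula}
\label{std_subs}

Let $\theta\in H^*(V_{\bs}^2,V_{\bs}^2-\Delta)$ be the Thom class of the diagonal and $F_\Gamma\subset\fM_\Gamma$ be the preimage of~$\Delta$ under $\ev_X\times\ev_Y$. A pair $(u_X,u_Y)\in F_\Gamma$ determines a stable map $u_X\cup u_Y$ to an expansion of $X\cup_VY$. If $F_\Gamma=F\sqcup F'$ with $F$ and $F'$ closed, excision gives
\begin{equation}\label{exc_e}
H^*(\fM_\Gamma,\fM_\Gamma-F_\Gamma)=H^*(\fM_\Gamma,\fM_\Gamma-F)\oplus H^*(\fM_\Gamma,\fM_\Gamma-F').
\end{equation}
Let $\theta_F\in H^*(\fM_\Gamma)$ be the image of the first component of $(\ev_X\times\ev_Y)^*\theta$.

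Fix $g$, the number of marked points, a class $b\in H_2(X\cup_VY)=H_2(\cZ)$, and a small $\epsilon>0$. Let $\fM$ be the space of degree~$b$ stable maps to the fibers $\cZ_\lambda$ with $\lambda\in[0,\epsilon]$, expansions being allowed for $\lambda=0$. Let $\fM_\epsilon$ be its part over~$\epsilon$. The standard sum formula is an equality of virtual classes in the homology of~$\fM$; see the cycle form of the degeneration formula in~\cite{Li2}, and \cite[Section~7.1]{LY} for the symplectic setting. Evaluated on $\kappa$ times the characteristic function of an open and closed subset $\cO\subset\fM$, it reads
\begin{equation}\label{std_e}
\big\langle\kappa,[\cO\cap\fM_\epsilon]^{\vir}\big\rangle
=\sum_\Gamma\frac{s_1\cdots s_\ell}{\ell!}
\big\langle\kappa\cup\theta_{\cO_\Gamma},[\fM_\Gamma]^{\vir}\big\rangle.
\end{equation}
Here $\Gamma$ runs over the genus~$g$ types with $A_X+A_Y=b$, and $\cO_\Gamma\subset F_\Gamma$ consists of the pairs with $u_X\cup u_Y\in\cO$. Only finitely many terms are nonzero.

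\section{The refined invariance property}
\label{main_sec}

We construct the covers in Section~\ref{cov_subs}, the lifts in Section~\ref{deg_subs}, and the map $G$ in Section~\ref{pf_subs}.

Call an open set $U\subset V$ \textsf{simple} if it has finitely many components and each is contractible. Every finite subset of~$V$ has arbitrarily small simple neighborhoods. The part $C_U$ of the neck over a simple set is homotopy equivalent to a disjoint union of circles. Thus $H_2(C_U)=0$, and for $M=X^*,Y^*,Z$ the sequence
\begin{equation}\label{key_e}
0\lra H_2(M)\lra H_2(M,C_U)\stackrel{\partial}{\lra}H_1(C_U)\lra H_1(M)
\end{equation}
is exact.

\subsection{The rim tori covers}
\label{cov_subs}

Fix $A_X$ and $\bs$. Let $x\in V_{\bs}$ and let $U$ be a simple set containing $x_1,\ldots,x_\ell$. Define
$$\mu_X(x)=\sum_{i=1}^\ell s_i\,[\text{meridian of $x_i$ in $X$}]\in H_1(C_U).$$
The components of $N_X|_U$ are contractible, so each $B\in H_2(X^*,C_U)$ has an image $\overline B$ in $H_2(X,N_X|_U)=H_2(X)$. It is obtained by capping off $B$ with normal disks. Put
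$$D_X(x,U)=\big\{B\in H_2(X^*,C_U)\colon\ \partial B=-\mu_X(x),\ \overline B=A_X\big\}.$$

\begin{lmm}\label{cov_lmm}
For fixed $x$, the sets $D_X(x,U)$ are canonically identified with one set $D_X(x)$. These sets are the fibers of a principal $\cR_X^V$-covering of~$V_{\bs}$ with monodromy~\eqref{mono_e}. Over the component $O$ of $U^\ell$ containing~$x$, this covering is $O\times D_X(x,U)$.
\end{lmm}

\begin{proof}
The image of $\mu_X(x)$ in $H_1(X^*)$ is the image of $A_X\cap V$ in~\eqref{thom_e}, and so is zero. By~\eqref{key_e}, there is a class $B$ with $\partial B=-\mu_X(x)$. Since $\overline B\cap V=A_X\cap V$, \eqref{thom_e} lets us add an element of $H_2(X^*)$ to~$B$ so that $\overline B=A_X$. Thus $D_X(x,U)$ is nonempty. By the same two sequences, $\cR_X^V$ acts on it freely and transitively.

For $U'\subset U$, the natural map $D_X(x,U')\lra D_X(x,U)$ is equivariant and hence bijective. Any two simple neighborhoods of $\{x_1,\ldots,x_\ell\}$ contain a third, which gives the first claim. The set $D_X(x,U)$ does not change as $x$ moves in~$O$, so it trivializes $\bigsqcup_xD_X(x)$ over~$O$. Comparing two such trivializations with a smaller third one shows that the transition maps are locally constant.

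Represent $B\in D_X(x,U)$ by a chain bounded by the meridians of the~$x_i$, with multiplicities~$-s_i$. As $x_i$ moves along a path, add $s_i$ times the tube swept out by its meridian. This lifts the path continuously, because the tube over a path in a simple set~$U'$ lies in~$C_{U'}$. Around a loop~$\gamma_i$, it changes $B$ by $s_i\tau_X(\gamma_i)$.
\end{proof}

We use this covering as our model of $\wh V_{X;\bs}$, and likewise for $\wh V_{Y;\bs}$.

\subsection{The degree of a stable map}
\label{deg_subs}

Let $u\colon\Sigma\lra T$ be a stable map and $U$ be a simple set such that $u(Q_u)$ lies over~$U$. With $\Sigma'$ as in~(G), define
$$[u]_U=(j_T\circ u)_*[\Sigma',\partial\Sigma']\in H_2(M,C_U).$$
Shrinking the deleted disks adds chains in~$C_U$. Changing $j_T$, or acting by $\C^*$ on some~$P_i$, changes $j_T\circ u$ by a homotopy of maps of pairs. Thus $[u]_U$ is well-defined. It is compatible with inclusions of simple sets.

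\begin{lmm}\label{deg_lmm}
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item If $u$ is a relative stable map to $(X,V)$ of type $(A_X,\bs)$, then $[u]_U$ lies in $D_X(\ev_X(u),U)$.
\item If $u\in\fM$, then $[u]_U$ lies in the subgroup $H_2(Z)$ of $H_2(Z,C_U)$.
\item In both cases, $[u']_U$ is defined and equals $[u]_U$ for all $u'$ sufficiently close to~$u$.
\end{enumerate}
\end{lmm}

\begin{proof}
The two boundary circles of $\Sigma'$ at a node in~$Q_u$ wind equally often around opposite meridians, so they cancel in $H_1(C_U)$. In case~(b) there are no other boundary circles, and the claim follows from~\eqref{key_e}. In case~(a) the remaining circles contribute $-\mu_X(\ev_X(u))$. Moreover, $j_T$ is homotopic along the fibers of~$N_X$ to the restriction of the projection $T\lra X$. This projection takes the images of the deleted disks into $N_X|_U$, so $\overline{[u]_U}=A_X$.

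For (c), let $u_n\lra u$. It is enough to prove the claim along a subsequence, which we choose as in~(G). Since $u_n$ maps the complement of $\Sigma_n'$ over~$U$, the class $[u_n]_U$ is defined and is represented by the restriction of $j_{T_n}\circ u_n$ to~$\Sigma_n'$. For large~$n$, this restriction is uniformly close to $j_T\circ u$. As $C_U$ is open, the two are homotopic as maps $(\Sigma_n',\partial\Sigma_n')\lra(M,C_U)$.
\end{proof}

By Lemmas~\ref{cov_lmm} and~\ref{deg_lmm}, the formulas
$$\wt\ev_X(u)=[u]_U\in D_X(\ev_X(u))\qquad\text{and}\qquad \deg u=[u]_U\in H_2(Z)$$
define a continuous lift of $\ev_X$ and a locally constant function on~$\fM$, respectively. Neither depends on~$U$. For a map to a smooth fiber, $\deg u$ is the usual degree. The lift $\wt\ev_Y$ is defined in the same way. If $\ell=0$, then $\wt\ev_X(u)$ is an element of $H_2(X^*)$; this is the degree used in Section~\ref{van_subs}.

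\subsection{Proof of the refined invariance property}
\label{pf_subs}

Let $B_X\in D_X(x,U)$ and $B_Y\in D_Y(x,U)$. Since $\mu_Y(x)=-\mu_X(x)$, their sum in $H_2(Z,C_U)$ has zero boundary. By~\eqref{key_e}, we can define
\begin{equation}\label{Gdfn_e}
G(B_X,B_Y)=B_X+B_Y\in H_2(Z).
\end{equation}
This does not depend on~$U$. In the trivializations of Lemma~\ref{cov_lmm} it does not depend on~$x$ either, so $G$ is locally constant. The restrictions of $q$ to $X^*$ and $Y^*$ are homotopic to the inclusions along the fibers over~$V$. Thus $q_*G=\overline B_X+\overline B_Y=A_X+A_Y$, as required in~\eqref{G_e}.

If $(u_X,u_Y)\in F_\Gamma$, the surface $\Sigma'$ for $u_X\cup u_Y$ is the disjoint union of the surfaces for $u_X$ and~$u_Y$. Computing all three classes with the same~$U$ gives
\begin{equation}\label{add_e}
\deg(u_X\cup u_Y)=[u_X]_U+[u_Y]_U=G\big(\wt\ev_X(u_X),\wt\ev_Y(u_Y)\big).
\end{equation}

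Now apply~\eqref{std_e} with $b=q_*A$ and the open and closed set $\cO=\deg^{-1}(A)$. The left side is $\GW^Z_{g,A}(\kappa)$, and the sum is over the types with $A\in A_X\#_VA_Y$. By~\eqref{add_e}, $\cO_\Gamma$ is the preimage of $G^{-1}(A)$ under $\wt\ev_X\times\wt\ev_Y$. The pullback of~$\theta$ to the covering space $\wh V_{X;\bs}\times\wh V_{Y;\bs}$ is the Thom class of the preimage of~$\Delta$. Its component along $G^{-1}(A)$ is therefore the Thom class of $G^{-1}(A)$, whose image in absolute cohomology is $\PD^A_{\bs}\Delta$. Since the splitting~\eqref{exc_e} is natural,
$$\theta_{\cO_\Gamma}=(\wt\ev_X\times\wt\ev_Y)^*\PD^A_{\bs}\Delta.$$
By~\eqref{IP_e}, this turns~\eqref{std_e} into~\eqref{main_e}.\qed

\begin{rmk}\label{compare_rmk}
The data in \cite[Sections~2.2,~4.1]{FZ2} involve choices, but give the same IP-counts. The cover there consists of copies of the connected cover determined by the kernel of~\eqref{mono_e}, one for each element of its cokernel. The chosen coset representatives make it a principal $\cR_X^V$-covering with monodromy~\eqref{mono_e}, so it is isomorphic to ours.

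The lifts there are defined on maps that need not be holomorphic, as is~$[u]_U$. They are required to take maps $u,u'$ with the same contact points to points differing by the class of the cycle $u\#(-u')$ in~$X^*$. Our lift does so, since this class is $[u]_U-[u']_U$. Contact points can be moved freely by a homotopy of the map, so two such lifts differ by one element of~$\cR_X^V$. We absorb this element into the isomorphism of the covers.

Finally, the degree map there is locally constant, is equivariant under $\cR_X^V\oplus\cR_Y^V$, and is normalized to satisfy~\eqref{add_e} on one pair of maps. Since $V_{\bs}$ is connected, it equals~$G$.
\end{rmk}

\section{Vanishing of GW-invariants}
\label{van_sec}

We deduce Theorem~\ref{van_thm} from two topological lemmas in Section~\ref{vanpf_subs}. The examples in Section~\ref{eg_subs} account for the differences between this theorem and \cite[Theorem~1.1]{FZ2}.

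\subsection{Proof of Theorem~\ref{van_thm}}
\label{vanpf_subs}

\begin{lmm}\label{fin_lmm}
If $\ell>0$ and $H_*(\wt V_{r(1)};\Q)$ is finite-dimensional, then so is $H_*(\wh V_{X;\bs};\Q)$.
\end{lmm}

\begin{proof}
The space $\wh V_{X;\bs}$ is a fiber bundle over the compact manifold $V_{r(2)}\times\ldots\times V_{r(\ell)}$. By Mayer-Vietoris, it suffices to prove the claim for the fiber. The fiber is the principal covering induced from $\wt V_{r(1)}$ by multiplication by~$s_1$ on~$\cR_X^V$. As $\cR_X^V$ is finitely generated, this endomorphism has finite kernel~$K$ and finite cokernel. The fiber thus consists of finitely many copies of $\wt V_{r(1)}/K$. By transfer, the rational homology of each copy is a quotient of $H_*(\wt V_{r(1)};\Q)$.
\end{proof}

\begin{lmm}\label{zero_lmm}
If $\cR_{X,Y}^V$ is infinite and $H_*(\wh V_{X;\bs};\Q)$ is finite-dimensional, then $\PD^A_{\bs}\Delta=0$ for every~$A$.
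\end{lmm}

\begin{proof}
Up to homotopy, $X\cup_VY$ is obtained from~$Z$ by attaching the disk bundle of $\cN_XV$ along~$S$. By the Thom isomorphism and the sequence of this pair, $\cR_{X,Y}^V$ is the image of $\cR_X^V$ in $H_2(Z)$. Since it is infinite and finitely generated, some $\rho\in\cR_X^V$ has infinite order in $H_2(Z)$. By~\eqref{Gdfn_e}, the deck transformation $\rho$ of the first factor increases $G$ by~$\rho$.

Let $\alpha$ and $\beta$ be rational cycles in $\wh V_{X;\bs}$ and $\wh V_{Y;\bs}$. The support of $\alpha\times\beta$ is compact, so it meets only finitely many level sets of~$G$. Choose $n$ so that it misses $G^{-1}(A-kn\rho)$ for all $k\ge1$. The deck transformation $n\rho$ acts on $H_*(\wh V_{X;\bs};\Q)$ by an invertible operator~$L$. By the Cayley-Hamilton theorem, the identity is a finite sum $\sum_{k\ge1}c_kL^k$. Thus
$$(\alpha\times\beta)\cdot G^{-1}(A)=\sum_{k\ge1}c_k\,(L^k\alpha\times\beta)\cdot G^{-1}(A)
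=\sum_{k\ge1}c_k\,(\alpha\times\beta)\cdot G^{-1}(A-kn\rho)=0.$$
The classes $\alpha\times\beta$ span the rational homology of the product, and the claim follows.
\end{proof}

The two lemmas give the first statement of Theorem~\ref{van_thm}. Only the terms with $\ell=0$ then remain in~\eqref{main_e}, and their graphs have one vertex. If this vertex lies in~$X$, the contribution is a sum over the classes $B\in H_2(X^*)$ with image~$A$. The summand for~$B$ is the integral of~$\kappa$ over the relative stable maps of degree~$B$ without contact points. The proof of Lemma~\ref{deg_lmm}(c) applies equally when the almost complex structure~$J$ varies. The usual cobordism over a path of~$J$'s therefore splits according to~$B$, and each summand is independent of~$J$. It vanishes if $B$ is not stably effective, because the moduli space is then empty for some~$J$. The same holds for~$Y$, which proves the second statement.\qed

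\subsection{Two counterexamples}
\label{eg_subs}

Both examples use the following fact about a compact connected symplectic 4-manifold~$Z$ with $b^+(Z)>1$.
\begin{enumerate}[label=(T),leftmargin=*,topsep=0pt]
\item The Poincar\'e dual of the canonical class $K_Z$ is a sum of classes, each of which has a nonzero GW-invariant with only point insertions.
\end{enumerate}
Indeed, Taubes' Gromov invariant of $K_Z$ is $\pm1$ \cite{Ta1,Ta2}. By \cite[Theorem~4.5]{IPT}, the generating series of Taubes' invariants is a product of power series in the variables~$t_A$, with such GW-invariants of degree~$A$ as exponents. Point insertions are $\Phi$-admissible, being dual to sections of~$\cZ$.

\begin{eg}\label{disc_eg}
Give $\R^4/\Z^4$ the symplectic form
$$dx_1\wedge dx_2+dx_3\wedge dx_4+dx_1\wedge dx_3+dx_4\wedge dx_2.$$
The symplectic tori $\{x_2=x_4=0\}$ and $\{x_1=x_3=0\}$ meet once, transversely and positively. Smooth this node and blow up two general points of the resulting surface. We obtain a manifold~$X$ containing a symplectic surface $V_1$ of genus~2 and square zero, disjoint from the symplectic torus $V_2=\{x_3=x_4=\frac12\}$. Let $V=V_1\sqcup V_2$ and let $(Y,V)$ be a second copy of $(X,V)$.

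The circles in the coordinate directions give bases $a_1,\ldots,a_4$ of $H_1(V_1)$ and $b_1,b_2$ of $H_1(V_2)$. Intersecting $V$ with the hypersurfaces $\{x_i=\frac14\}$ and using~\eqref{thom_e}, we find that
$$\ker\tau_X=\langle a_1,\ a_2,\ a_3\pm b_2,\ a_4\pm b_1\rangle$$
for some choice of signs. So $\tau_X$ maps $H_1(V_1)$ onto $\cR_X^V$ and $H_1(V_2)$ isomorphically onto~$\cR_X^V$. The cover $\wh V_X$ is then an $\R^2$-bundle over~$V_1$, and the finiteness hypothesis of~\cite{FZ2} holds.

The annulus $\{x_2=0,\ x_3=\frac12,\ 0\le x_4\le\frac12\}$ joins a nonseparating circle in~$V_1$ to one in~$V_2$ and is otherwise disjoint from~$V$. Choose $\Phi$ to match the normal directions of its two copies along these circles. The two annuli then form a torus in~$Z$ that meets the rim torus $\rho=\tau_X(b_2)$ transversely once. Thus $\rho$ has infinite order and $\cR_{X,Y}^V$ is infinite.

Let $V_1'\subset C$ be a symplectic push-off of~$V_1$. It has positive area, while $\rho$ has zero area. These two classes thus span an isotropic plane in $H_2(Z;\Q)$, and $b^+(Z)\ge2$. By adjunction, $K_Z\cdot V_1'=2$. By~(T), some class $A$ with $A\cdot V_1'\neq0$ has a nonzero GW-invariant. Every class coming from $H_2(X^*)$ or $H_2(Y^*)$ has zero intersection with~$V_1'$, so $A$ is not the image of an effective class in either sense. This contradicts \cite[Theorem~1.1]{FZ2}.

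The argument in \cite[Section~4.3]{FZ2} replaces $V$ by the union $W$ of the components that the curves meet. However, the relevant cover is determined by $\ker\tau_X\cap H_1(W)$, while the rim tori cover of $(X,W)$ is determined by the projection of $\ker\tau_X$ to $H_1(W)$. For $W=V_1$ above, these groups have ranks 2 and~4.
\end{eg}

\begin{eg}\label{eff_eg}
Let $X$ and $Y$ be copies of the simply connected elliptic surface $E(4)$, $V$ be a smooth fiber, and $\Phi$ be the standard trivialization, so that $Z=E(8)$. Since $H_3(X)=0$, the cover $\wh V_X=\wt V_1$ is~$\R^2$. The group $\cR_{X,Y}^V$ is infinite because $b_2(Z)=94$ and $b_2(X\cup_VY)=93$.

Let $\alpha$ be the real part of a small holomorphic 2-form on~$X$ with zero divisor~$2V$. The associated almost complex structure $J_\alpha$ of \cite[Section~2]{LP} is tame and agrees with the complex structure to first order along~$V$. By the proof of \cite[Lemma~3.2]{LP}, $\alpha$ has positive integral over every nonconstant compact $J_\alpha$-holomorphic curve in $X-V$. On the other hand, $\alpha$ has zero integral over every complex curve. No nonzero class is therefore represented by curves in $X-V$ for both structures, and so none is effective in the sense of~\cite{FZ2}.

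With that definition, the vanishing theorem would apply to every nonzero class of~$E(8)$. This contradicts~(T), since $b^+(E(8))=15$ and $K_{E(8)}\neq0$.
\end{eg}

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{Gf} R.~Gompf, {\it A new construction of symplectic manifolds},
Ann.~of Math.~142 (1995), 527--595.

\bibitem{IPT} E.~Ionel and T.~Parker, {\it The Gromov invariants of Ruan-Tian and Taubes},
Math.~Res.~Lett.~4 (1997), 521--532.

\bibitem{IPann} E.~Ionel and T.~Parker, {\it Gromov-Witten invariants of symplectic sums},
Math.~Res.~Lett.~5 (1998), 563--576.

\bibitem{IPrel} E.~Ionel and T.~Parker, {\it Relative Gromov-Witten invariants},
Ann.~of Math.~157 (2003), 45--96.

\bibitem{IPsum} E.~Ionel and T.~Parker, {\it The symplectic sum formula for Gromov-Witten invariants},
Ann.~of Math.~159 (2004), 935--1025.

\bibitem{LP} J.~Lee and T.~Parker, {\it A structure theorem for the Gromov-Witten invariants of K\"ahler surfaces},
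J.~Diff.~Geom.~77 (2007), 483--513.

\bibitem{LR} A.-M.~Li and Y.~Ruan, {\it Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds},
Invent.~Math.~145 (2001), 151--218.

\bibitem{Li1} J.~Li, {\it Stable morphisms to singular schemes and relative stable morphisms},
J.~Diff.~Geom.~57 (2001), 509--578.

\bibitem{Li2} J.~Li, {\it A degeneration formula of GW-invariants},
J.~Diff.~Geom.~60 (2002), 199--293.

\bibitem{LY} C.-H.~Liu and S.-T.~Yau, {\it Degeneration and gluing of Kuranishi structures in Gromov-Witten theory and the degeneration/gluing axioms for open Gromov-Witten invariants under a symplectic cut},
arXiv:math/0609483.

\bibitem{MW} J.~McCarthy and J.~Wolfson, {\it Symplectic normal connect sum},
Topology 33 (1994), 729--764.

\bibitem{Mi} J.~Milnor, {\it Infinite cyclic coverings}, in Conference on the Topology of Manifolds,
Prindle, Weber \& Schmidt, 1968, 115--133.

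\bibitem{Pa} B.~Parker, {\it Tropical gluing formulae for Gromov-Witten invariants}, arXiv:1703.05433.

\bibitem{Ta1} C.~Taubes, {\it The Seiberg-Witten invariants and symplectic forms},
Math.~Res.~Lett.~1 (1994), 809--822.

\bibitem{Ta2} C.~Taubes, {\it Seiberg Witten and Gromov Invariants for Symplectic 4-Manifolds},
International Press, 2000.

\bibitem{FZ0} M.~F.~Tehrani and A.~Zinger, {\it On symplectic sum formulas in Gromov-Witten theory},
arXiv:1404.1898.

\bibitem{FZ1} M.~F.~Tehrani and A.~Zinger, {\it On the rim tori refinement of relative Gromov-Witten invariants},
arXiv:1412.8204; Commun.~Contemp.~Math.~23 (2021), 2050051.

\bibitem{FZ2} M.~F.~Tehrani and A.~Zinger, {\it On the refined symplectic sum formula for Gromov-Witten invariants},
arXiv:1412.8205; Internat.~J.~Math.~31 (2020), 2050032.
Statements and numbering from this paper and from \cite{FZ1} refer to the arXiv versions.

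\end{thebibliography}

\end{document}
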